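\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}^{\bullet}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\vp}{\varphi}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
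\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[defn]{Remarks}
\newtheorem{sit}[defn]{}

\begin{document}
\title[A canonical Hochschild complex]
{A canonical Hochschild complex for morphisms of complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buchweitz and Flenner that the
Hochschild complex of an arbitrary morphism of complex spaces is well defined
and functorial as an algebra in the derived category. Applying the ordinary bar
construction over $\bC$ twice produces a sheaf of commutative DG algebras that
involves no choices and is strictly functorial. The Hochschild complex of any
resolvent is linked to it by three explicit quasiisomorphisms.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

This note gives an elementary proof that the Hochschild complex of a morphism
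$X\to Y$ of complex spaces is independent of the choices made in its
construction, and that it is functorial. The result is due to Buchweitz and
Flenner \cite[Theorems 1.3.3 and 4.2.4]{BFl} and underlies their theory of
global Hochschild (co-)homology. Like them, we assume neither flatness nor
smoothness.

For a homomorphism of commutative rings $A\to B$, the derived Hochschild complex
in the sense of Shukla \cite{Shu} and Quillen \cite{Qui} is $B\otimes^L_SB$,
where $S=B\otimes^L_AB$. For complex spaces, $S$ has to be a derived
\emph{analytic} tensor product. In \cite{BFl} it is obtained from a resolvent in
the sense of Palamodov \cite{Pal} and Flenner \cite{Fle}, that is, from a
covering by Stein compact sets together with compatible smooth embeddings and DG
algebra resolutions. The choices are then compared with one another. This
requires common refinements of resolvents, a lifting theorem for free DG
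algebras on simplicial systems of Stein compact sets, a substitute for
homotopies between morphisms of resolvents, and a localization theorem for
``categories of models''. Schuhmacher's treatment \cite{Schu} rests on
resolvents as well, in the setting of admissible pairs of categories.

We compare each resolvent with one fixed complex instead. The starting point is
the classical reduction to the diagonal,
$$
X\times_YX=(X\times X)\times_{Y\times Y}Y\,.
$$
The absolute products on the right need not be derived, since every space is
flat over a point. The remaining fibre product is taken along a closed
embedding, and there the analytic tensor product is the ordinary one. Thus one
expects the Hochschild complex to be
$$
\cO_X\otimes^L_{\cE}\cO_X\,,\quad\text{where}\quad
\cE=\cO_{X\times X}\otimes^L_{\cO_{Y\times Y}}\cO_Y
$$
and all sheaves are pulled back topologically to $X$. These are ordinary derived
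tensor products of sheaves of $\bC$--algebras, so the bar construction over
$\bC$ represents them canonically. We verify that the resulting complex is the
one of \cite{BFl}. The verification takes place on stalks, and its only analytic
input is the flatness of a projection $Z\times Z'\to Z$. No resolvent is
constructed or refined, no morphism is lifted, and the Stein property is never
used.

Both ingredients have precedents. For associative algebras over a commutative
ring containing a field, Pirashvili \cite{Pir} used the bar construction over
that field to obtain a canonical complex for Shukla cohomology; see also
\cite[\S 6]{BPi}. In derived analytic geometry, it is a theorem of Lurie
\cite[\S 11]{Lur} that fibre products along closed embeddings are computed by
ordinary derived tensor products, and general fibre products are constructed
with the help of the diagonal; see \cite[2.16]{Por} and \cite[\S 6]{PYu}.
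Yekutieli \cite{Yek} has outlined another elementary approach to derived tensor
products of sheaves of commutative DG rings. There are by now also intrinsic
definitions of analytic Hochschild homology within derived geometry, for
instance in \cite{KKM, BHK}. To deduce the theorem from one of these, one needs
the foundations of the theory in question and then still a comparison with
resolvents. Our contribution is the explicit complex together with a direct
comparison, for which none of these theories is required.

Section 1 recalls the definitions and states the theorem, and Sections 2 and 3
contain the proof. Complex spaces are Hausdorff. DG algebras are graded
commutative $\bC$--algebras concentrated in degrees $\le 0$, with differential
of degree $+1$. References to \cite{BFl} follow the numbering of the arXiv
version.

\section{Hochschild complexes of complex spaces}

\subsection{Extended resolvents}
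We first recall the data from \cite[1.1.1, 1.3.1, 4.2.1]{BFl}. A morphism
$f:X\to Y$ will also be written $X/Y$. A morphism $\vp=(g,h):X/Y\to X'/Y'$ is a
commutative square of complex spaces
$$
\begin{CD}
X @>g>> X'\\
@VfVV @VV{f'}V\\
Y @>h>> Y'.
\end{CD}
$$

\begin{defn}\label{res}
An \emph{extended resolvent} $\fX=(X_*,W_*,\cR_*,\cB_*)$ of $X/Y$ consists of
the following.
\begin{enumerate}
\item A locally finite covering $(X_i)_{i\in I}$ of $X$ by Stein compact sets. A
\emph{simplex} is a finite set $\emptyset\ne\alpha\subseteq I$ with
$X_\alpha:=\bigcap_{i\in\alpha}X_i\neq\emptyset$. The sheaf $\cO_{X_\alpha}$ is
the topological restriction of $\cO_X$.
\item Closed embeddings $X_\alpha\hookrightarrow W_\alpha$ over $Y$ into Stein
compact sets that are smooth over $Y$. Thus the local rings of $W_\alpha$ are
convergent power series rings $\cO_{Y,y}\{t_1,\dots,t_n\}$.
\item Locally free DG $\cO_{W_\alpha}$--algebras $\cR_\alpha$, with
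quasiisomorphisms of DG $\cO_{W_\alpha}$--algebras
$\cR_\alpha\to\cO_{X_\alpha}$.
\item Factorizations $\cS_\alpha\to\cB_\alpha\to\cR_\alpha$ of the
multiplication map of
$$
\cS_\alpha:=\cR_\alpha\otimes_{\cO_{W_\alpha}}\cO_{W_\alpha\times_YW_\alpha}
\otimes_{\cO_{W_\alpha}}\cR_\alpha\,,
$$
where $\cB_\alpha$ is a locally free DG $\cS_\alpha$--algebra and
$\cB_\alpha\to\cR_\alpha$ is a quasiisomorphism of DG algebras.
\end{enumerate}
The algebras have coherent homogeneous components. For $\alpha\subseteq\beta$
there are transitive transition maps $W_\beta\to W_\alpha$ and, over these,
$\cR_\alpha\to\cR_\beta$ and $\cB_\alpha\to\cB_\beta$, which respect all the
structure.
\end{defn}

Local freeness refers to the underlying graded algebras. We use it only through
the fact that the stalks of $\cR_\alpha$ and $\cB_\alpha$ are free graded
modules over those of $\cO_{W_\alpha}$ and $\cS_\alpha$, respectively. \emph{From
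now on, sheaves on $W_\alpha$, $W_\alpha\times_YW_\alpha$ or
$W_\alpha\times W_\alpha$ are restricted topologically to $X_\alpha$}, which is
embedded diagonally in the products.

\begin{defn}\label{mor}
Let $\fX$ and $\fX'$ be extended resolvents of $X/Y$ and $X'/Y'$. A
\emph{morphism} $\ff:\fX\to\fX'$ over $\vp=(g,h)$ consists of a map
$\sigma:I\to I'$ with $g(X_i)\subseteq X'_{\sigma(i)}$, morphisms
$W_\alpha\to W'_{\sigma(\alpha)}$ over $h$ that extend $g$, and, over these,
homomorphisms of DG algebras $\cR'_{\sigma(\alpha)}\to\cR_\alpha$ and
$\cB'_{\sigma(\alpha)}\to\cB_\alpha$. Together with the induced maps
$\cS'_{\sigma(\alpha)}\to\cS_\alpha$, they are required to commute with the
transition maps and with the structure maps $\cS\to\cB\to\cR\to\cO$.
\end{defn}

\subsection{The \v Cech functor}

\begin{sit}\label{cechdef}
A complex $\cM_*$ on $X_*$ is a family of complexes of $\cO_{X_\alpha}$--modules
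$\cM_\alpha$ with transitive maps $\cM_\alpha|X_\beta\to\cM_\beta$ for
$\alpha\subseteq\beta$. Its \emph{\v Cech complex} $\cC(\cM_*)$ is the total
complex of alternating cochains. The part of \v Cech degree $p$ is
$\prod_{\#\alpha=p+1}j_{\alpha*}\cM_\alpha$, where
$j_\alpha:X_\alpha\hookrightarrow X$ is the inclusion. A complex $\cM$ on $X$
gives the complex $j^*\cM:=(\cM|X_\alpha)_\alpha$ on $X_*$, and restriction of
sections defines
$$
\eta:\cM\lto\cC(j^*\cM)\,.
$$
For $g$ and $\sigma$ as in \ref{mor}, maps
$u:g^*\cM'_{\sigma(\alpha)}\to\cM_\alpha$ that commute with the transition maps
induce a morphism of complexes
\begin{equation}\label{pull}
g^*\cC(\cM'_*)\lto\cC(\cM_*)\,,\qquad
s\longmapsto\big(u(s_{\sigma(i_0)\dots\sigma(i_p)})\big)_{i_0\dots i_p}\,.
\end{equation}
It is natural in $u$ and compatible with $\eta$.

Let $\cA_*$ be a DG $\cO_{X_*}$--algebra with flat components and multiplication
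$\mu$. In \cite[1.4]{BFl}, $\cC(\cA_*)$ is made into an algebra in $D(X)$ by
viewing $\cC$ as the right adjoint of $j^*$ on derived categories, with unit
$\eta$ and counit $c$. By definition, the product $m$ is the morphism adjoint to
$$
\mu\circ(c\otimes c):\ j^*\cC(\cA_*)\otimes j^*\cC(\cA_*)\lto\cA_*\,,
$$
and the unit of the algebra is the $0$--cochain $1$.
\end{sit}

\begin{lem}\label{cech}
\emph{(1)} The functor $\cC$ preserves quasiisomorphisms, and $\eta$ is a
quasiisomorphism.

\emph{(2)} On DG algebras with flat components, $\cC$ transforms homomorphisms
into morphisms of algebras in $D(X)$, and $\eta$ is a morphism of algebras in
$D(X)$.
\end{lem}

\begin{proof}
(1) The covering is closed and locally finite. Hence the stalk of $\cC(\cM_*)$
at $x$ is the total complex formed from the finitely many $\cM_{\alpha,x}$ with
$\alpha\subseteq I(x):=\{i\mid x\in X_i\}$, which gives the first claim. For
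$\cM_*=j^*\cM$ this stalk is the tensor product of $\cM_x$ with the cochain
complex of the full simplex on $I(x)\ne\emptyset$, which gives the second.

(2) The first claim follows from the naturality of $c$. If $\cA$ is such a DG
algebra on $X$, with multiplication $\mu$, then $m\circ(\eta\otimes\eta)$ and
$\eta\circ\mu$ are both adjoint to $j^*\mu$, because $c\circ j^*\eta=\id$. All
the maps preserve $1$.
\end{proof}

\subsection{The theorem}

\begin{defn}[{\cite[1.3.2]{BFl}}]\label{hoch}
The \emph{Hochschild complex} of an extended resolvent $\fX$ is
$$
\bH_\fX:=\cC(\cH_*)\,,\quad\text{where}\quad
\cH_\alpha:=\cB_\alpha\otimes_{\cS_\alpha}\cO_{X_\alpha}\,.
$$
It is an $\cO_X$--algebra in $D(X)$ as in \ref{cechdef}. A morphism
$\ff:\fX\to\fX'$ over $(g,h)$ induces, by \eqref{pull}, a morphism
$\bH(\ff):Lg^*\bH_{\fX'}\to g^*\bH_{\fX'}\to\bH_\fX$.
\end{defn}

The following statement comprises Theorem 1.3.3 of \cite{BFl} and its more
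precise form, Theorem 4.2.4. The proof will be completed in \ref{end}.

\begin{theorem}\label{main}
For every $\vp=(g,h):X/Y\to X'/Y'$ and any extended resolvents $\fX$ of $X/Y$
and $\fX'$ of $X'/Y'$ there is a canonical morphism
$$
\vp_{\fX,\fX'}:Lg^*\bH_{\fX'}\lto\bH_\fX
$$
of commutative $\cO_X$--algebras in $D(X)$, with the following properties.
\begin{enumerate}
\item One has $\id_{\fX,\fX}=\id$. If $\psi:X'/Y'\to X''/Y''$ is a further
morphism and $\fX''$ is an extended resolvent of $X''/Y''$, then
$$
(\psi\vp)_{\fX,\fX''}=\vp_{\fX,\fX'}\circ Lg^*(\psi_{\fX',\fX''})\,.
$$
\item Every morphism $\ff:\fX\to\fX'$ over $\vp$ satisfies
$\bH(\ff)=\vp_{\fX,\fX'}$.
\end{enumerate}
In particular, $\vp_{\fX,\fX'}$ is an isomorphism whenever $\vp$ is one. The
isomorphisms $\id_{\fX,\fX'}$ identify all Hochschild complexes of $X/Y$,
transitively, with a single algebra $\bH_{X/Y}$ in $D(X)$, and each $\vp$
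induces a functorial morphism of algebras $Lg^*\bH_{X'/Y'}\to\bH_{X/Y}$.
\end{theorem}

\section{The canonical complex}

\subsection{The bar construction}

\begin{sit}\label{bardef}
Let $M\leftarrow A\to N$ be homomorphisms of DG algebras. The two-sided bar
construction is the simplicial DG algebra
$$
[n]\longmapsto M\otimes_\bC A^{\otimes_\bC n}\otimes_\bC N\,,
$$
whose faces multiply adjacent factors and whose degeneracies insert $1$. We
write $\Br(M,A,N)$ for its total complex, with the $n$-th term shifted into
degrees $\le -n$. The shuffle product makes this a graded commutative DG
algebra, functorially in the triple $(M,A,N)$; see \cite[\S\S 5, 6]{EML} or
\cite[VIII.8, X.12]{MLa}. It is an $N$--algebra through the last factor. The
augmentation
$$
\varepsilon:\Br(M,A,N)\lto M\otimes_AN\,,
$$
which is the canonical map for $n=0$ and zero for $n>0$, is a natural
homomorphism of DG $N$--algebras.

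The same definitions apply to sheaves of DG algebras. Since only ordinary tensor
products and direct sums occur, the construction commutes with topological
inverse images, and in particular with taking stalks. The following standard
lemma therefore applies to sheaves as well, with its hypotheses read on stalks.
\end{sit}

\begin{lem}\label{bar}
\emph{(1)} A morphism of triples $(M,A,N)\to(M',A',N')$ that consists of
quasiisomorphisms induces a quasiisomorphism of bar constructions.

\emph{(2)} The augmentation $\varepsilon$ is a quasiisomorphism if either
\begin{enumerate}
\item[(a)] $A$ is concentrated in degree $0$ and each $M^i$ is flat over $A$, or
\item[(b)] $M$ is free as a graded $A$--module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the K\"unneth formula over $\bC$, the map is a quasiisomorphism for each
fixed $n$. Filter by $n$ and pass to the direct limit.

(2) The cone $Z$ of $\Br(A,A,N)\to N$ is a DG $A$--module through the first
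factor. It is acyclic, as inserting $1$ in front gives a $\bC$--linear
contraction. The cone of $\varepsilon$ is $M\otimes_AZ$. The DG submodules
$F_p:=A\cdot M^{\ge -p}$ exhaust $M$, and $F_{-1}=0$. In both cases they are
direct summands of $M$ as graded modules; in case (b), $F_p$ is spanned by the
basis elements of degree $\ge -p$. Up to a shift, the DG module $F_p/F_{p-1}$ is
a flat $A$--module in case (a) and a direct sum of copies of $A$ in case (b).
Thus $(F_p/F_{p-1})\otimes_AZ$ is acyclic. By induction so is $F_p\otimes_AZ$,
and hence so is the direct limit $M\otimes_AZ$.
\end{proof}

\subsection{Definition and functoriality}
Let $f:X\to Y$ be a morphism of complex spaces, and let $\Delta_X$, $\Delta_Y$
be the diagonal embeddings into the \emph{absolute} products $X\times X$,
$Y\times Y$. Pulling back functions along $f\times f$, along $f$ and along the
diagonals gives a commutative square of sheaves of $\bC$--algebras on $X$,
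\begin{equation}\label{square}
\begin{CD}
\cQ:=f^{-1}\Delta_Y^{-1}\cO_{Y\times Y} @>>> \cP:=\Delta_X^{-1}\cO_{X\times X}\\
@VVV @VVV\\
\Lambda:=f^{-1}\cO_Y @>>> \cO_X\,.
\end{CD}
\end{equation}

\begin{defn}\label{can}
The \emph{canonical Hochschild complex} of $X/Y$ is
$$
\bK_{X/Y}:=\Br(\cO_X,\cE,\cO_X)\,,\quad\text{where}\quad
\cE:=\Br(\cP,\cQ,\Lambda)
$$
maps to both copies of $\cO_X$ through
$\cE\xrightarrow{\varepsilon}\cP\otimes_\cQ\Lambda\to\cO_X$.
\end{defn}

\begin{sit}\label{funct}
Through its last factor, $\bK_{X/Y}$ is a DG $\cO_X$--algebra. It lies in
degrees $\le0$, and its components have the form
$\mathcal V\otimes_\bC\cO_X$, so they are flat. Its pullbacks and tensor
products thus represent the derived ones.

A morphism $\vp=(g,h):X/Y\to X'/Y'$ maps the inverse image under $g$ of the
square \eqref{square} for $X'/Y'$ to the square for $X/Y$, by pulling back
functions along $h\times h$, $g\times g$, $h$ and $g$. Applying $\Br$ twice and
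extending scalars, we get a homomorphism of DG $\cO_X$--algebras
$$
\kappa_\vp:g^*\bK_{X'/Y'}\lto\bK_{X/Y}\,.
$$
As pulling back functions is compatible with composition, we have
\begin{equation}\label{strict}
\kappa_{\id}=\id\quad\text{and}\quad
\kappa_{\psi\vp}=\kappa_\vp\circ g^*\kappa_\psi
\end{equation}
already as morphisms of complexes.
\end{sit}

\section{Comparison with resolvents}

\subsection{Reduction to the diagonal}
Fix an extended resolvent $\fX$ of $X/Y$ and a simplex $\alpha$. In this
subsection all sheaves are restricted to $X_\alpha$, and we omit the index
$\alpha$. Alongside $\cS$ we consider its absolute counterpart
$$
\cT:=\cR\otimes_{\cO_W}\cO_{W\times W}\otimes_{\cO_W}\cR\,.
$$
It is a DG $\cQ$--algebra by means of $W\times W\to Y\times Y$. The map
$\cR\to\cO_X$ induces a homomorphism of DG $\cQ$--algebras
$$
\cT\lto\cO_X\otimes_{\cO_W}\cO_{W\times W}\otimes_{\cO_W}\cO_X=\cP\,.
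$$
We now use the classical fact that, for any complex spaces $Z$ and $Z'$, the
projection $Z\times Z'\to Z$ is flat; see \cite[Chapter 3]{Fis}.

\begin{lem}\label{diag}
\emph{(1)} The components of $\cT$ are flat over $\cQ$, and restriction to
$W\times_YW$ induces an isomorphism $\cT\otimes_\cQ\Lambda\cong\cS$.

\emph{(2)} The map $\cT\to\cP$ is a quasiisomorphism.
\end{lem}

\begin{proof}
We argue on stalks, where the components of $\cR$ are free over $\cO_W$.

(1) Locally $W\times W\to Y\times Y$ is a projection
$Y\times Y\times\bC^{2n}\to Y\times Y$, and so it is flat. The components of
$\cT$ are free over $\cO_{W\times W}$, hence flat over $\cQ$. The subspace
$W\times_YW$ of $W\times W$ is the preimage of the diagonal of $Y\times Y$, so
its ideal is generated by the kernel of the surjection $\cQ\to\Lambda$. Thus
$\cO_{W\times W}\otimes_\cQ\Lambda=\cO_{W\times_YW}$, and it remains to tensor
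with $\cR$ on both sides.

(2) The map factors as
$$
\cT\lto\cR\otimes_{\cO_W}\cO_{W\times X}\lto\cO_{X\times X}\,.
$$
Both arrows arise from the quasiisomorphism $\cR\to\cO_X$ by tensoring over
$\cO_W$. The first is obtained by tensoring with
$\cR\otimes_{\cO_W}\cO_{W\times W}$, a bounded above complex of modules that are
flat over $\cO_W$ through the second projection. The second is obtained by
tensoring with the flat $\cO_W$--module $\cO_{W\times X}$. Hence both are
quasiisomorphisms.
\end{proof}

\begin{prop}\label{roof}
There are a DG $\cO_{X_*}$--algebra $\cL_*$ with flat components and
quasiisomorphisms of DG $\cO_{X_*}$--algebras
$$
j^*\bK_{X/Y}\xleftarrow{\ a\ }\cL_*\xrightarrow{\ b\ }\cH_*\,.
$$
This diagram is natural with respect to morphisms of extended resolvents.
\end{prop}

\begin{proof}
On $X_\alpha$ put $\cF:=\Br(\cT,\cQ,\Lambda)$ and consider the homomorphisms of
DG algebras
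$$
\cE=\Br(\cP,\cQ,\Lambda)\longleftarrow\cF
\xrightarrow{\ \varepsilon\ }\cT\otimes_\cQ\Lambda=\cS\,.
$$
The left one is a quasiisomorphism by \ref{diag}(2) and \ref{bar}(1), and the
right one by \ref{diag}(1) and \ref{bar}(2a). The two composites
$$
\cF\to\cE\to\cO_X\quad\text{and}\quad\cF\to\cS\to\cB\to\cR\to\cO_X
$$
agree. Indeed, both vanish in simplicial degrees $n>0$, and on
$\cT\otimes_\bC\Lambda$ both are given by $\cR\to\cO_X$ on the two factors
$\cR$, by restriction to the diagonal on $\cO_{W\times W}$, and by
$\Lambda\to\cO_X$. We therefore have morphisms of triples
$$
(\cO_X,\cE,\cO_X)\longleftarrow(\cB,\cF,\cO_X)\lto(\cB,\cS,\cO_X)\,,
$$
and all their components are quasiisomorphisms. Set $\cL:=\Br(\cB,\cF,\cO_X)$,
which has flat components as in \ref{funct}. In the diagram
$$
\bK_{X/Y}=\Br(\cO_X,\cE,\cO_X)\longleftarrow\cL\lto\Br(\cB,\cS,\cO_X)
\xrightarrow{\ \varepsilon\ }\cB\otimes_\cS\cO_X=\cH
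$$
the two arrows leaving $\cL$ are quasiisomorphisms by \ref{bar}(1), and
$\varepsilon$ is one by \ref{bar}(2b). All three are homomorphisms of DG
$\cO_X$--algebras. Let $a$ be the left arrow and $b$ the composite of the other
two.

A morphism $\fX\to\fX'$ over $\vp=(g,h)$ gives maps
$W_\alpha\times W_\alpha\to W'_{\sigma(\alpha)}\times W'_{\sigma(\alpha)}$ over
$h\times h$. These restrict to $g\times g$ and to the given maps of the fibre
products. The induced homomorphisms $g^{-1}\cT'_{\sigma(\alpha)}\to\cT_\alpha$
thus commute with the maps from $\cQ$ and with those to $\cP$ and to $\cS$. As
$\Br$ and $\varepsilon$ are natural, we obtain homomorphisms
$g^*\cL'_{\sigma(\alpha)}\to\cL_\alpha$, compatible with composition. Under $a$
they lie over $\kappa_\vp$, and under $b$ over the given maps
$g^*\cH'_{\sigma(\alpha)}\to\cH_\alpha$. The same reasoning applies to the
transition maps of $\fX$, with the inclusion $X_\beta\subseteq X_\alpha$ in
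place of $g$ and with $h=\id$. Hence the $\cL_\alpha$ form a DG algebra on
$X_*$, the maps $a$ and $b$ are defined on $X_*$, and the diagram is natural in
$\fX$.
\end{proof}

\subsection{Proof of the theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{roof} and \ref{cech}, the three arrows
$$
\bK_{X/Y}\xrightarrow{\ \eta\ }\cC(j^*\bK_{X/Y})
\xleftarrow{\ \cC(a)\ }\cC(\cL_*)\xrightarrow{\ \cC(b)\ }\cC(\cH_*)=\bH_\fX
$$
are isomorphisms of algebras in $D(X)$. Let
$$
\theta_\fX:=\cC(b)\circ\cC(a)^{-1}\circ\eta:\
\bK_{X/Y}\xrightarrow{\ \cong\ }\bH_\fX\,.
$$
In particular, $\bH_\fX$ is a commutative algebra, since $\bK_{X/Y}$ is one.
Define
$$
\vp_{\fX,\fX'}:=\theta_\fX\circ\kappa_\vp\circ Lg^*(\theta_{\fX'})^{-1}\,.
$$
This is a morphism of algebras, and (1) follows from \eqref{strict}.

If $\ff:\fX\to\fX'$ lies over $\vp$, then \eqref{pull} and the naturality in
\ref{roof} give a commutative diagram of complexes
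$$
\begin{CD}
g^*\bK_{X'/Y'} @>>> g^*\cC(j'^*\bK_{X'/Y'}) @<<< g^*\cC(\cL'_*) @>>> g^*\bH_{\fX'}\\
@V{\kappa_\vp}VV @VVV @VVV @VVV\\
\bK_{X/Y} @>>> \cC(j^*\bK_{X/Y}) @<<< \cC(\cL_*) @>>> \bH_\fX\,.
\end{CD}
$$
Composing the vertical arrows with the natural transformation $Lg^*\to g^*$, we
read off $\bH(\ff)\circ Lg^*(\theta_{\fX'})=\theta_\fX\circ\kappa_\vp$, which is
(2). The remaining assertions are formal consequences of (1).
\end{proof}

\begin{rems}
(1) The identifications and the functorial morphisms in \cite[Section 4]{BFl}
are composed of maps $\bH(\ff)$ and inverses of such maps. By \ref{main}(2) they
coincide with the ones obtained here.

(2) The proof gives somewhat more than the theorem. The algebra $\bH_{X/Y}$ in
$D(X)$ is represented by a sheaf of strictly graded commutative DG algebras on
$X$ itself, and functoriality holds for this representative before passing to
the derived category. The components of $\bK_{X/Y}$ are in general not coherent,
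so resolvents remain the better tool for computations.

(3) The description of the flat case in \cite[2.3.1]{BFl} can be read off as
well. If $f$ is flat, then so is $f\times f$, as flatness is stable under base
change and composition. Let $\Delta:X\to X\times_YX$ be the diagonal and
$\cA:=\cP\otimes_\cQ\Lambda=\Delta^{-1}\cO_{X\times_YX}$. By \ref{bar}, the map
$\cE\to\cA$ is a quasiisomorphism, and then so is
$\bK_{X/Y}\to\Br(\cO_X,\cA,\cO_X)$. As $\Br(\cO_X,\cA,\cA)$ is a flat resolution
of $\cO_X$ over $\cA$, it follows that $\bH_{X/Y}\cong L\Delta^*\Delta_*\cO_X$.
\end{rems}

\begin{thebibliography}{KKM}

\bibitem[BPi]{BPi} H.-J.~Baues and T.~Pirashvili,
\emph{Shukla cohomology and additive track theories}, arXiv:math/0401158.

\bibitem[BHK]{BHK} O.~Ben-Bassat, J.~Hekking and J.~Kelly,
\emph{Derived analytic rings over localized contexts}, arXiv:2612.00265.

\bibitem[BFl]{BFl} R.-O.~Buchweitz and H.~Flenner,
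\emph{Global Hochschild (co-)homology of singular spaces},
Adv.\ Math.\ \textbf{217} (2008), 205--242; arXiv:math/0606593.

\bibitem[EML]{EML} S.~Eilenberg and S.~Mac Lane,
\emph{On the groups $H(\Pi,n)$, I}, Ann.\ of Math.\ \textbf{58} (1953), 55--106.

\bibitem[Fis]{Fis} G.~Fischer, \emph{Complex Analytic Geometry},
Lecture Notes in Math.\ \textbf{538}, Springer, 1976.

\bibitem[Fle]{Fle} H.~Flenner, \emph{\"Uber Deformationen holomorpher
Abbildungen}, Habilitationsschrift, Osnabr\"uck, 1978.

\bibitem[KKM]{KKM} J.~Kelly, K.~Kremnizer and D.~Mukherjee,
\emph{Analytic Hochschild-Kostant-Rosenberg theorem}, arXiv:2111.03502.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Derived algebraic geometry IX: Closed
immersions}, preprint, 2011.

\bibitem[MLa]{MLa} S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[Pal]{Pal} V.~P.~Palamodov, \emph{Deformations of complex spaces},
Russian Math.\ Surveys \textbf{31} (1976), no.~3, 129--197.

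\bibitem[Pir]{Pir} T.~Pirashvili, \emph{Algebra cohomology over a commutative
algebra revisited}, arXiv:math/0309184.

\bibitem[Por]{Por} M.~Porta, \emph{The derived Riemann-Hilbert correspondence},
arXiv:1703.03907.

\bibitem[PYu]{PYu} M.~Porta and T.~Y.~Yu, \emph{Derived non-archimedean analytic
spaces}, arXiv:1601.00859.

\bibitem[Qui]{Qui} D.~Quillen, \emph{On the (co-)homology of commutative rings},
Proc.\ Sympos.\ Pure Math.\ \textbf{17}, Amer.\ Math.\ Soc., 1970, 65--87.

\bibitem[Schu]{Schu} F.~Schuhmacher, \emph{Hochschild cohomology of complex
spaces and Noetherian schemes}, Homology Homotopy Appl.\ \textbf{6} (2004),
299--340.

\bibitem[Shu]{Shu} U.~Shukla, \emph{Cohomologie des alg\`ebres associatives},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{78} (1961), 163--209.

\bibitem[Yek]{Yek} A.~Yekutieli, \emph{The derived category of sheaves of
commutative DG rings (preview)}, arXiv:1608.04265.

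\end{thebibliography}
\end{document}
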